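\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{MainThm}{Theorem}
\newtheorem{MainCor}[MainThm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem*{CiteThm}{Theorem}
\newtheorem*{DimProb}{Dimension Problem}
\newtheorem*{ques}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\RP}{\mathbb{R}\mathbf{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Sp}{Sp}
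\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\KO}{KO}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\eu}{eu}

\title{Dimension and volume of Clifford--Klein forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tholozan proved that the pseudo-Riemannian hyperbolic space $\Hyp^{p,q}$, $q\geq 1$, has no compact quotient when $p$ is odd, and that its compact quotients have rational volume when $p$ is even. We strengthen both statements.

We replace the first by bounds on the dimension of every torsion-free discrete group acting properly. Its mod $2$ homological dimension is at most $p-j$ whenever $j\leq q$ and $\binom pj$ is odd, and equality forces Poincar\'e duality. This is optimal for $q=1$, for $q=3$ and in infinitely many other signatures, and it extends to general homogeneous spaces. Using K-theory, we obtain a second bound, $2(p-q)+2\log_2p$. We also show that the largest closed aspherical manifolds whose fundamental group acts properly on $\Hyp^{n,n-1}$ have dimension equal to the Hurwitz--Radon number of~$n$. Finally, we show that the volume of a compact quotient of $\Hyp^{p,q}$ is an integer multiple of that of $\Sph^{p+q}$.
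\end{abstract}

\maketitle

\section*{Introduction}

A \emph{Clifford--Klein form} of a homogeneous space $X=G/H$ is its quotient by a discrete subgroup $\Gamma$ of $G$ acting properly. Let $L\subset K$ be maximal compact subgroups of $H$ and $G$, and let $p$ be the codimension of $K/L$ in $X$. By the work of Kulkarni \cite{Ku} and Kobayashi \cite{Ko}, if $\Gamma$ is torsion-free then its cohomological dimension is at most $p$, with equality exactly when $\Gamma\bs X$ is compact. A theorem excluding compact quotients thus lowers this bound from $p$ to $p-1$. It does not say how far $X$ is from having one.

\begin{DimProb}
How large can the dimension of a discrete group acting properly on $G/H$ be?
\end{DimProb}

Our main example is the space of signature $(p,q)$ and curvature $-1$,
\[\Hyp^{p,q}=\{x\in\R^{p,q+1}\mid \langle x,x\rangle=-1\}=\SO_0(p,q+1)/\SO_0(p,q)~,\]
with $p,q\geq 1$. The main theorem of \cite{Th} states that $\Hyp^{p,q}$ has no compact quotient for odd $p$ (see also \cite{Mo}), and that for even $p$ the volume of a compact quotient lies in $\Q\cdot\Vol(\Sph^{p+q})$.

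Let $\hd_2(\Gamma)$ be the homological dimension of $\Gamma$ over $\F$, that is, the largest $d$ such that $\HH_d(\Gamma,A)\neq0$ for some $\F\Gamma$-module $A$. For the fundamental group of a closed aspherical manifold, it is the dimension of that manifold. Let $v_2$ be the $2$-adic valuation, and set
\[j(p,q)=\max\Big\{0\leq j\leq q \ \Big|\ \binom pj\text{ is odd}\Big\}~.\]

\begin{MainThm}\label{t:Main}
Let $p,q\geq1$ and let $\Gamma$ be a torsion-free discrete subgroup of $\SO_0(p,q+1)$ acting properly on $\Hyp^{p,q}$.
\begin{itemize}
\item[$(1)$] We have
\[\hd_2(\Gamma)\leq p-j(p,q)~.\]
If equality holds, then $\Gamma$ is a Poincar\'e duality group over $\F$, and it has finite index in every larger discrete subgroup acting properly.
\item[$(2)$] If $p>q$, the map $\HH^d(\Gamma,\Z)\to\HH^d(\Gamma,\Q)$ is zero for
\[d>2(p-q)+2v_2\binom pq~,\]
and in particular for $d>2(p-q)+2\log_2p$.
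\item[$(3)$] If $\Gamma\bs\Hyp^{p,q}$ is compact, then $p$ is even and $\Vol(\Gamma\bs\Hyp^{p,q})$ is an integer multiple of $\Vol(\Sph^{p+q})$.
\end{itemize}
\end{MainThm}

No finiteness assumption is made on $\Gamma$. When its integral homology is finitely generated, $(2)$ is the vanishing of Betti numbers. The non-existence statement of \cite{Th} corresponds to the inequality $j(p,q)\geq1$ for odd $p$. For fixed $q$, the mean value of $j(p,q)$ over $p$ is at least $q/2$.

Since \cite{Th}, Kassel, Morita and Tholozan \cite{KMT} have shown that a compact quotient of $\Hyp^{p,q}$ can exist only if $q<\rho(p)$. Here $\rho$ is the \emph{Hurwitz--Radon number}:
\[\rho(n)=8a+2^b\quad\text{if } v_2(n)=4a+b,\ 0\leq b\leq3~.\]
Li and Riestenberg \cite{LR} have also excluded $\Hyp^{4,2}$. Theorem~\ref{t:Main} does not exclude compact quotients in any further signature. What it improves is the bound $p-1$ given by these results. On $\Hyp^{1000,999}$, for instance, it replaces $999$ by $8$, which is optimal.

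\subsection*{Stiefel--Whitney classes and homological dimension}

The first bound solves the mod $2$ Dimension Problem in several infinite families of signatures.

\begin{MainCor}\label{c:Sharp}
The maximum of $\hd_2(\Gamma)$ over the groups $\Gamma$ of Theorem~\ref{t:Main} is
\begin{itemize}
\item $2\lfloor p/2\rfloor$ if $q=1$,
\item $4\lfloor p/4\rfloor$ if $q=3$,
\item $2^v$ if $v=v_2(q+1)\leq3$ and $q<p\leq q+2^v$.
\end{itemize}
\end{MainCor}

It is a special case of the following theorem, in which $G/H$ need not be reductive.

\begin{MainThm}\label{t:General}
Let $G$ be a connected Lie group, $H$ a closed subgroup with finitely many components, and $L\subset K$ maximal compact subgroups of $H$ and~$G$. Let $N$ be the normal bundle of $K/L$ in $G/H$, let $p$ be its rank, and let $j$ be the largest integer such that the Stiefel--Whitney class $w_j(N)$ is non-zero. Then every torsion-free discrete subgroup $\Gamma$ of $G$ acting properly on $G/H$ satisfies
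\[\hd_2(\Gamma)\leq p-j~.\]
If equality holds, then $\Gamma$ is a Poincar\'e duality group of dimension $p-j$ over $\F$, and it has finite index in every larger discrete subgroup of $G$ acting properly on $G/H$.
\end{MainThm}

\subsection*{Logarithmic bounds}

When $p$ is divisible by a large power of $2$, Stiefel--Whitney classes give no information, and we turn to K-theory. This leads to the second point of Theorem~\ref{t:Main}. For manifold groups we get a slightly better bound, which is optimal in every signature $(n,n-1)$.

\begin{MainThm}\label{t:Manifold}
Let $p>q\geq1$. If a discrete subgroup of $\SO_0(p,q+1)$ acts properly on $\Hyp^{p,q}$ and is the fundamental group of a closed aspherical $d$-manifold, then
\[d\leq\rho\left(2^{p-q-1}\binom pq\right)~.\]
For $(p,q)=(n,n-1)$, such a subgroup exists if and only if $d\leq\rho(n)$.
\end{MainThm}

\subsection*{Organization of the paper}

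Section~\ref{s:Supports} expresses the homology of $\Gamma$ as a cohomology with supports, on which the Steenrod squares act. Section~\ref{s:Squares} computes these squares and proves Theorem~\ref{t:General}. Section~\ref{s:Examples} deduces the first point of Theorem~\ref{t:Main} and Corollary~\ref{c:Sharp}. Section~\ref{s:KTheory} proves Theorem~\ref{t:Manifold} and the second point of Theorem~\ref{t:Main}, and compares our methods with earlier ones. Section~\ref{s:Volume} derives the third point from Tholozan's volume formula by a short computation. Section~\ref{s:Open} says what remains open.

\section{Group homology and cocompact supports}\label{s:Supports}

In Sections~\ref{s:Supports} and~\ref{s:Squares}, the groups $G$, $H$, $K$, $L$, $\Gamma$ are as in Theorem~\ref{t:General}, and coefficients are in $\F$ unless we say otherwise. We put
\[X=G/H~,\qquad S=G/K~,\qquad F=K/L~.\]
The group $\Gamma$ acts freely and properly on $X$, $S$ and $G/L$. The spaces $S$ and $H/L$ are diffeomorphic to Euclidean spaces, so $B=\Gamma\bs S$ is a classifying space for $\Gamma$.

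Let $Z$ be a manifold on which $\Gamma$ acts freely and properly. We call $C\subset Z$ \emph{cocompact} if it is the preimage of a compact subset of $\Gamma\bs Z$. For an abelian group $A$, set
\[h^i(Z,A)=\varinjlim_{C\text{ cocompact}}\HH^i(Z,Z- C;A)~,\qquad h^i(Z)=h^i(Z,\F)~.\]
Let $A^\Gamma$ be the module of all maps $\Gamma\to A$, with $\Gamma$ acting by left translations. The cohomology of a $\Gamma$-covering with coefficients in $A$ is the cohomology of its base with coefficients in $A^\Gamma$. If $2A=0$, or if $Z$ is orientable, Poincar\'e duality with local coefficients therefore gives
\begin{equation}\label{eq:Duality}
h^i(Z,A)\simeq\HH^i_c(\Gamma\bs Z,A^\Gamma)\simeq\HH_{\dim Z-i}(\Gamma\bs Z,A^\Gamma)~,
\end{equation}
naturally in $A$. In particular,
\begin{equation}\label{eq:DualityS}
h^{\dim S-d}(S,A)\simeq\HH_d(\Gamma,A^\Gamma)~.
\end{equation}

As a limit of relative cohomology rings, $h^\bullet(Z)$ is a commutative ring (possibly without unit) and an $\HH^\bullet(Z)$-module. The Steenrod squares act on it, they satisfy the Cartan formula, and for $U\in h^i(Z)$ we have
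\begin{equation}\label{eq:Unstable}
\Sq^iU=U^2~,\qquad \Sq^kU=0\quad\text{for }k>i~.
\end{equation}
Let $\overline U$ be the image of $U$ in $\HH^\bullet(Z)$. By naturality of the relative cup product,
\begin{equation}\label{eq:Product}
\overline U\cdot U'=UU'=\overline{U'}\cdot U\qquad\text{for all } U,U'\in h^\bullet(Z)~.
\end{equation}

We now show that $h^\bullet(S)$ detects both the homological dimension and Poincar\'e duality, without any finiteness assumption.

\begin{lem}\label{l:Coefficients}
If $\HH_d(\Gamma,\F^\Gamma)$ has dimension $0$ or $1$, then for every $\F$-vector space $A$ the natural map $A\otimes\HH_d(\Gamma,\F^\Gamma)\to\HH_d(\Gamma,A^\Gamma)$ is an isomorphism.
\end{lem}

\begin{proof}
Choose an increasing cofinal sequence of cocompact sets $C_n\subset S$ and put $V_n=\HH_{\dim S-d}(S,S- C_n)$. These spaces form an inverse system, and $\HH_d(\Gamma,A^\Gamma)=\varinjlim\Hom(V_n,A)$ by \eqref{eq:DualityS}.

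Suppose first that $\varinjlim V_n^*=0$. Fix $n$ and, for $m\geq n$, let $I_m$ be the image of $V_m$ in $V_n$. Assume that no $I_m$ is zero. Then some linear form on $V_n$ is non-zero on every $I_m$. This is clear if the decreasing sequence $(I_m)$ is stationary. If it is not, pick $a_m\in I_m- I_{m+1}$ for infinitely many $m$; these vectors are independent, and we take a form equal to $1$ on each of them. Such a form contradicts $\varinjlim V_n^*=0$. So $I_m=0$ for large $m$, and $\varinjlim\Hom(V_n,A)=0$.

Suppose now that $\varinjlim V_n^*$ is a line, spanned by $u$. For large $n$, the class $u$ gives compatible surjections $V_n\to\F$. Their kernels $V_n'$ satisfy $\varinjlim (V_n')^*=0$, hence $\varinjlim\Hom(V'_n,A)=0$ by the first case. It follows that $\varinjlim\Hom(V_n,A)=A\otimes u$.
\end{proof}

We say that $\Gamma$ is a \emph{Poincar\'e duality group of dimension $d$ over $\F$} if the cap product with some class in $\HH_d(\Gamma,\F)$ is an isomorphism $\HH^i(\Gamma,A)\to\HH_{d-i}(\Gamma,A)$ for all $i$ and all $\F\Gamma$-modules $A$. Such a group is finitely generated~\cite{Br}.

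\begin{prop}\label{p:Detect}
The number $d=\hd_2(\Gamma)$ is the largest integer such that $\HH_d(\Gamma,\F^\Gamma)\neq0$. If $h^\bullet(S)$ has total dimension $1$, then $\Gamma$ is a Poincar\'e duality group of dimension $d$ over $\F$.
\end{prop}

\begin{proof}
We have $d\leq\dim B<\infty$, and the functor $\HH_d(\Gamma,\cdot)$ is left exact because $\HH_{d+1}(\Gamma,\cdot)=0$. Choose a module $A$ with $\HH_d(\Gamma,A)\neq0$. It embeds in $A^\Gamma$ by $a\mapsto(\gamma\mapsto\gamma^{-1}a)$, so $\HH_d(\Gamma,A^\Gamma)\neq0$. By Lemma~\ref{l:Coefficients}, $\HH_d(\Gamma,\F^\Gamma)\neq0$. This proves the first assertion.

Assume that $h^\bullet(S)$ has dimension $1$, and let $z$ span $\HH_d(\Gamma,\F^\Gamma)$. By Lemma~\ref{l:Coefficients}, for every vector space $A$,
\begin{equation}\label{eq:Coinduced}
\HH_d(\Gamma,A^\Gamma)=A\otimes z~,\qquad \HH_i(\Gamma,A^\Gamma)=0\quad\text{for }i\neq d~.
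\end{equation}
The right translations $R_\gamma$ are automorphisms of the module $\F^\Gamma$. They fix $z$, which is the only non-zero class. Consider the exact sequence
\[0\longrightarrow\F\longrightarrow\F^\Gamma\xrightarrow{\ (R_\gamma-1)_\gamma\ }A_0^\Gamma~,\qquad A_0=\prod_{\gamma\in\Gamma}\F~.\]
The image of $z$ in $\HH_d(\Gamma,A_0^\Gamma)=A_0\otimes z$ has coordinates $R_\gamma z-z=0$. By left exactness, $z$ comes from a class $z_0\in\HH_d(\Gamma,\F)$.

The cap product with $z_0$ is a morphism of $\delta$-functors from $\HH^i(\Gamma,\cdot)$ to $\HH_{d-i}(\Gamma,\cdot)$, and both vanish for $i<0$. By \eqref{eq:Coinduced}, it is an isomorphism on the modules $A^\Gamma$, on which both sides vanish for $i>0$. Every module embeds in one of these. The cap product is thus an isomorphism on all modules, for $i=0$ by left exactness and for $i>0$ by dimension shifting.
\end{proof}

\section{Steenrod squares and the normal bundle}\label{s:Squares}

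We compare $h^\bullet(S)$ and $h^\bullet(X)$ through the two fibrations
\[S\longleftarrow G/L\overset{\pi}{\longrightarrow}X~.\]
Let $r=\dim H/L$, so that $\dim S=p+r$. The fiber $F$ of $G/L\to S$ over the base point is embedded in $X$ by $\pi$. The inclusions of $F$ in $G/L$ and in $X$ are homotopy equivalences, and we use them to identify $\HH^\bullet(G/L)$ and $\HH^\bullet(X)$ with $\HH^\bullet(F)$.

\begin{prop}\label{p:Phi}
There is an isomorphism of $\HH^\bullet(F)$-modules
\[\Phi:h^\bullet(S)\otimes\HH^\bullet(F)\longrightarrow h^\bullet(X)~,\]
lowering degrees by $r$, such that for all $u\in h^\bullet(S)$,
\[\Sq\Phi(u\otimes1)=\Phi\big(\Sq u\otimes w(N)\big)~.\]
\end{prop}

\begin{proof}
Since $S$ is contractible, the bundle $G/L\to S$ is isomorphic to $S\times F$. This trivialization is not equivariant. However, $F$ is compact, so the sets $C\times F$ with $C\subset S$ cocompact are cofinal among the cocompact subsets of $G/L$. The K\"unneth formula gives
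\[h^\bullet(G/L)=h^\bullet(S)\otimes\HH^\bullet(F)~,\]
compatibly with the squares and with the module structure.

The bundle $\Gamma\bs G/L\to\Gamma\bs X$ has contractible fibers. It thus has a smooth section, which is a homotopy equivalence. Let $s:X\to G/L$ be its equivariant lift, $\nu$ the normal bundle of $s$, and $\tau\in\HH^r(G/L,G/L- s(X))$ the Thom class. Define
\[s_!:h^i(X)\to h^{i+r}(G/L)~,\qquad s_!U=\pi^*U\cup\tau~.\]
If $U$ is supported in $C$, then $s_!U$ is supported in the cocompact set $s(C)$. Under \eqref{eq:Duality}, the Gysin map $s_!$ becomes the map induced by the section on homology with coefficients in $\F^\Gamma$. Hence it is an isomorphism. It is $\HH^\bullet(F)$-linear, and we set $\Phi=s_!^{-1}$.

Thom's formula $\Sq\tau=\pi^*w(\nu)\cup\tau$ \cite{Tm} gives
\[\Sq(s_!U)=w(\nu)\cdot s_!(\Sq U)~.\]
It remains to see that $w(\nu)w(N)=1$. We have $\nu\simeq s^*\ker d\pi$ and $s\circ\pi$ is homotopic to the identity, so $\pi^*\nu\simeq\ker d\pi$. The normal bundle of $F$ in $G/L$ is an extension of $N$ by $(\ker d\pi)_{|F}$. It is trivial, because $F$ is a fiber of $G/L\to S$. The formula follows.
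\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:General}]
Let $d=\hd_2(\Gamma)$. By Proposition~\ref{p:Detect} and \eqref{eq:DualityS}, there is a non-zero class $u\in h^{p+r-d}(S)$. The class $U=\Phi(u\otimes1)$ has degree $p-d$, and
\[\Phi^{-1}(\Sq^jU)=u\otimes w_j(N)+\sum_{a\geq1}\Sq^au\otimes w_{j-a}(N)~.\]
The terms on the right have distinct bidegrees and the first one is non-zero. So $\Sq^jU\neq0$, and \eqref{eq:Unstable} gives $j\leq p-d$.

Assume now that $j=p-d$. Then $\overline U\cdot U=U^2=\Sq^jU\neq0$, so $\overline U\neq0$. For any $u'\in h^\bullet(S)$, put $U'=\Phi(u'\otimes1)$. Applying $\Phi^{-1}$ to \eqref{eq:Product}, we get
\[u'\otimes\overline U=u\otimes\overline{U'}~.\]
Hence $u'$ is a multiple of $u$. So $h^\bullet(S)$ has dimension $1$, and $\Gamma$ is a Poincar\'e duality group by Proposition~\ref{p:Detect}.

Finally, let $\Gamma'\supset\Gamma$ be a discrete subgroup acting properly on $X$. The class $U$ is supported in $\Gamma C_0$ for some compact set $C_0$. For every $\gamma\in\Gamma'$, the inclusion $\gamma F\subset X$ is a homotopy equivalence, so $\overline U$ is non-zero on $\gamma F$. Therefore $\gamma F$ meets $\Gamma C_0$. In other words, every coset $\Gamma\gamma$ meets the set $\{\gamma'\in\Gamma'\mid\gamma'F\cap C_0\neq\emptyset\}$. This set is finite by properness, so $\Gamma$ has finite index in $\Gamma'$.
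\end{proof}

\section{The case of space forms}\label{s:Examples}

\begin{proof}[Proof of Theorem~\ref{t:Main}\,$(1)$]
A group acts properly on $\Hyp^{p,q}$ if and only if it acts properly on $X=\Hyp^{p,q}/\{\pm1\}$, which is a homogeneous space of $\SO_0(p,q+1)$ of the kind considered in Theorem~\ref{t:General}. The diffeomorphism
\[\R^p\times\Sph^q\to\Hyp^{p,q}~,\qquad(v,u)\mapsto\big(v,\sqrt{1+|v|^2}\,u\big)\]
commutes with $-1$. Hence $F=\RP^q$ and $N$ is the sum of $p$ copies of the tautological line bundle. Thus $w(N)=(1+x)^p$ in $\F[x]/(x^{q+1})$, and $j=j(p,q)$.
\end{proof}

To see when the bound is attained, we use Kobayashi's criterion \cite[Theorem~4.1]{Ko}. Let $G$ be a linear reductive group with Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$, and let $G'$ and $H$ be reductive subgroups stable under the Cartan involution. Then $G'$ acts properly on $G/H$ if and only if no non-zero element of $\mathfrak p\cap\mathfrak g'$ is conjugate under $K$ to an element of $\mathfrak h$. For $\Hyp^{p,q}$ we have $\mathfrak p=\Hom(\R^{q+1},\R^p)$, and the condition is that every non-zero element of $\mathfrak p\cap\mathfrak g'$ be injective. The following examples are known (see \cite{Ku,KTo}).

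\begin{lem}\label{l:Examples}
In each of the following cases, some discrete subgroup of $\SO_0(p,q+1)$ acts properly on $\Hyp^{p,q}$ and is the fundamental group of a closed aspherical $d$-manifold:
\begin{itemize}
\item $q=1$ and $d=2\lfloor p/2\rfloor$,
\item $q=3$ and $d=4\lfloor p/4\rfloor$,
\item $p>q$ and $d\leq\rho(q+1)$.
\end{itemize}
\end{lem}

\begin{proof}
For $d=0$ take the trivial group. Otherwise, in the first two cases, take $G'=\SU(d/2,1)$ or $\Sp(d/4,1)$. The elements of $\mathfrak p\cap\mathfrak g'$ are linear maps defined on a complex or quaternionic line, so they are zero or injective.

In the third case, the Hurwitz--Radon theorem gives real square matrices $A_1,\dots,A_d$ of size $q+1$ such that every $\sum t_iA_i$ with $\sum t_i^2=1$ is orthogonal. The matrices
\[X_i=\begin{pmatrix}0&A_i\\A_i^T&0\end{pmatrix}\in\mathfrak{so}(q+1,q+1)\]
satisfy $X_iX_k+X_kX_i=2\delta_{ik}$. They generate a subalgebra $\mathfrak g'\simeq\mathfrak{so}(d,1)$ of $\mathfrak{so}(q+1,q+1)\subset\mathfrak{so}(p,q+1)$, and $\mathfrak p\cap\mathfrak g'$ is their span.

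In all cases $G'$ acts properly and its symmetric space has dimension $d$. We take a torsion-free uniform lattice in $G'$ \cite{Bo}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:Sharp}]
By Lucas' theorem, $\binom pj$ is odd exactly when each binary digit of $j$ is at most the corresponding digit of $p$. For $q=1$ or $3$, it follows that $j(p,q)$ is the remainder of $p$ modulo $q+1$. In the third case, write $p=q+1+t$ with $0\leq t<2^v$. The largest admissible $j\leq q$ is obtained from $p$ by erasing the digit $2^v$, so $p-j(p,q)=2^v$. Since $v\leq3$, this equals $\rho(q+1)$. In each case, Lemma~\ref{l:Examples} shows that the bound of Theorem~\ref{t:Main}\,$(1)$ is attained.
\end{proof}

Theorem~\ref{t:General} applies in the same way to other spaces. For complex spheres, whose compact quotients are studied in \cite{KMT}, it gives the following.

\begin{coro}
Let $n\geq2$. A torsion-free discrete subgroup $\Gamma$ of $\SO(n,\C)$ acting properly on $\SO(n,\C)/\SO(n-1,\C)$ satisfies $\hd_2(\Gamma)\leq2^{v_2(n)}-1$. This bound is attained whenever $16$ does not divide $n$.
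\end{coro}

\begin{proof}
The quotient of the complex sphere by $\pm1$ is the tangent bundle of $F=\RP^{n-1}$. So $p=n-1$, $w(N)=(1+x)^n$ and $j=n-2^{v_2(n)}$.

For the second assertion, $\R^n$ carries $d=\rho(n)-1$ anticommuting orthogonal complex structures $J_a$. The matrices $iJ_a$ generate a copy of $\mathfrak{so}(d,1)$ in $\mathfrak{so}(n,\C)$. Their non-zero real combinations are invertible, while the elements of $\mathfrak{so}(n-1,\C)$ are not. We conclude as in Lemma~\ref{l:Examples}, since $\rho(n)=2^{v_2(n)}$ when $v_2(n)\leq3$.
\end{proof}

\section{Pairs of points and K-theory}\label{s:KTheory}

From now on $G=\SO_0(p,q+1)$ and $\Gamma$ is as in Theorem~\ref{t:Main}. We view $S$ as the set of negative definite $(q+1)$-planes of $\R^{p,q+1}$. It carries two tautological bundles, with fibers $V^-_z=z$ and $V^+_z=z^\perp$. They descend to $B$, and $TS=\Hom(V^-,V^+)$. In this section we assume $p>q$ and put
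\[n=2^{p-q-1}\binom pq~.\]
Properness enters only through the next lemma.

\begin{lem}\label{l:Proper}
Let $\widetilde W\to W$ be a $\Gamma$-covering of a closed manifold and let $f:\widetilde W\to S$ be continuous and equivariant. Then
\[D_f=\{(x,y)\in\widetilde W\times\widetilde W\mid f(x)\cap f(y)\neq0\}\]
is cocompact for the diagonal action of $\Gamma$.
\end{lem}

\begin{proof}
The set $D_f$ is closed and invariant. Let $C\subset\widetilde W$ be compact with $\Gamma C=\widetilde W$. The union of the spheres $f(x)\cap\Hyp^{p,q}$, $x\in C$, is compact, so it meets its image under $\gamma$ for only finitely many $\gamma\in\Gamma$. Hence $D_f$ is covered by the $\Gamma$-translates of finitely many sets $C\times\gamma C$.
\end{proof}

Given a linear map $Y:V^-\to V^+$ between vector spaces of dimensions $q+1$ and $p$, consider the Koszul complex $\cK(Y)$ with terms
\[\cK^i=\Sym^{p-q-i}V^-\otimes\Lambda^iV^+~,\qquad0\leq i\leq p-q~,\]
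and differential $\sum_a\frac{\partial}{\partial e_a}\otimes(Ye_a\wedge\cdot\,)$, where $(e_a)$ is any basis of $V^-$.

\begin{lem}\label{l:Koszul}
If $Y$ is injective, then $\cK(Y)$ is exact. The sum of its even terms and the sum of its odd terms both have dimension $n$.
\end{lem}

\begin{proof}
Write $V^+=Y(V^-)\oplus Q$. Then $\cK(Y)$ is the part of total degree $p-q$ in the tensor product of $\Lambda^\bullet Q$ with the polynomial de Rham complex $\Sym^\bullet V^-\otimes\Lambda^\bullet V^-$. Its cohomology is therefore $\Lambda^{p-q}Q$, which vanishes because $\dim Q=p-q-1$.

In particular the even and odd parts have the same dimension. The total dimension is the coefficient of $t^{p-q}$ in
\[(1+t)^p(1-t)^{-q-1}=\sum_i\binom pi(2t)^i(1-t)^{p-q-1-i}~.\]
Only $i=p-q$ contributes, and it gives $2n$.
\end{proof}

\subsection{Fundamental groups of aspherical manifolds}

\begin{proof}[Proof of Theorem~\ref{t:Manifold}]
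Let $W$ be a closed aspherical manifold of dimension $d\geq1$ with fundamental group $\Gamma$, and choose an equivariant map $f:\widetilde W\to S$. Put $Z=\widetilde W\times\widetilde W$. Let $\sigma$ be the involution of $Z$ exchanging the factors, and $\Delta$ the diagonal. For a $\sigma$-invariant cocompact set $D\supset\Delta$, let $P_D=(Z- D)/\sigma$. Denote by $\xi$ the real line bundle of the double cover $Z-\Delta\to P_\Delta$.

Each plane $f(x)$ is the graph of a linear map $T(x):\R^{q+1}\to\R^p$. The difference $T(x)-T(y)$ changes sign under $\sigma$ and is injective outside $D_f$. It thus defines an injective bundle map $\R^{q+1}\to\xi^{\oplus p}$ over $P_{D_f}$. By Lemma~\ref{l:Koszul},
\begin{equation}\label{eq:Far}
n(1-\xi)=0\quad\text{in }\KO(P_{D_f})~,
\end{equation}
where $\KO$ is representable real K-theory.

We claim that the same relation holds on $P_\Delta$. Let $A$ be an abelian group. By \eqref{eq:Duality} and Alexander duality, the map $\HH^i(Z,Z-\Delta;A)\to h^i(Z,A)$ is identified with the map
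\[\HH_{2d-i}(W,A^\Gamma)\to\HH_{2d-i}(\Gamma\bs Z,A^\Gamma)\]
induced by the diagonal. This is an isomorphism, because the diagonal is a section of the bundle $\Gamma\bs Z\to W$, whose fibers are contractible. The exact sequence of a triple now gives
\[\varinjlim_D\HH^\bullet(Z-\Delta,Z- D;A)=0~.\]
The Cartan--Leray spectral sequence of the double cover commutes with direct limits, so $\varinjlim\HH^\bullet(P_\Delta,P_D;A)=0$. These pairs have bounded dimension, and the Atiyah--Hirzebruch spectral sequence yields
\[\varinjlim_D\KO(P_\Delta,P_D)=0~.\]
By \eqref{eq:Far}, the class $n(1-\xi)\in\KO(P_\Delta)$ comes from $\KO(P_\Delta,P_{D_f})$. Since $D_f$ is cocompact (Lemma~\ref{l:Proper}), it comes from the limit above, and the claim follows.

In a chart of $\widetilde W$, the map $v\mapsto(v,-v)$ on a small sphere induces a map $\RP^{d-1}\to P_\Delta$ which pulls $\xi$ back to the tautological line bundle. By Adams' computation of $\KO(\RP^{d-1})$ \cite[Theorem~7.4]{Ad}, the relation $n(1-\xi)=0$ holds on $\RP^{d-1}$ if and only if $d\leq\rho(n)$. This proves the inequality. When $q=p-1$ we have $n=p$, and the converse is Lemma~\ref{l:Examples}.
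\end{proof}

\subsection{Arbitrary groups}

For a general group there is no chart in which to find a sphere. Instead, we show that a certain operator preserves the image of the Chern character, and we look at its eigenvalues.

For a manifold $M$, let $\cL(M)\subset\HH^{\mathrm{even}}(M,\Q)$ be the group of classes whose restriction to every compact subpolyhedron is the Chern character of a virtual complex vector bundle. A class $\alpha$ lies in $\cL(M)$ if and only if
\begin{equation}\label{eq:Criterion}
\int_Wf^*\alpha\,\ch(\cE)\,\Td(W)\in\Z
\end{equation}
for every closed $\mathrm{spin}^c$ manifold $W$ of even dimension, every complex vector bundle $\cE$ on $W$ and every map $f:W\to M$. Here $\Td(W)=e^{c/2}\widehat A(W)$, where $c$ is the first Chern class of the $\mathrm{spin}^c$ structure. Indeed, for a finite complex $P$, such triples generate the K-homology group $\mathrm K_0(P)$ \cite{BHS}, the integral computes the pairing with $\mathrm K^0(P)$, and $\mathrm K_0(P)\to\Hom(\mathrm K^0(P),\Z)$ is onto by the universal coefficient theorem.

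Let $\psi^t$ be the ring endomorphism of $\HH^{\mathrm{even}}(\cdot,\Q)$ which multiplies $\HH^{2i}$ by $t^i$. Form the bundles $\cK^i$ on $B$ from the complexifications of $V^\pm$, and set
\[\kappa=\sum_i\ch(\cK^i)\in\HH^{\mathrm{even}}(B,\Q)~.\]
By Lemma~\ref{l:Koszul}, its component of degree $0$ is $2n$.

\begin{prop}\label{p:Operator}
Let $M=B$ or $M=B\times\Sph^1$. If $\alpha\in\cL(M)$, then $\psi^{1/2}(\kappa\alpha)\in\cL(M)$.
\end{prop}

\begin{proof}
We start with $M=B$. Let $(W,\cE,f)$ be as in \eqref{eq:Criterion}, with $\dim W=2m$. Let $\widetilde W$ be the $\Gamma$-covering of $W$ induced by $f$, and write again $f:\widetilde W\to S$ for the lift. The manifold
\[\widehat W=\Gamma\bs(\widetilde W\times\widetilde W)\]
covers $W\times W$ and carries the involution $\sigma$ exchanging the factors. If $(y,x)=(\gamma x,\gamma y)$, then $\gamma^2=1$, so $\gamma=1$. Hence the fixed set of $\sigma$ is the diagonal $W$, and its normal bundle is isomorphic to $TW$.

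For $x,y\in\widetilde W$, let $\mu\in S$ be the midpoint of $f(x)$ and $f(y)$, and write
\[f(x)=\exp_\mu(Y)~,\quad f(y)=\exp_\mu(-Y)~,\qquad Y\in\Hom(V^-_\mu,V^+_\mu)~.\]
This defines a $\sigma$-invariant map $\mu:\widehat W\to B$ and a bundle map $Y:\mu^*V^-\to\mu^*V^+$ which changes sign under $\sigma$. We make $Y$ equivariant by twisting the action of $\sigma$ on $\mu^*V^+$ by $-1$. The kernel of $Y$ is contained in $f(x)\cap f(y)$. By Lemmas~\ref{l:Proper} and~\ref{l:Koszul}, the complexified complex $\cK(Y)$ is therefore exact outside a compact set. It defines a compactly supported class $[\cK]$ in the $\sigma$-equivariant K-theory of $\widehat W$. Along the diagonal, $\sigma$ acts on $\cK^i$ by $(-1)^i$, so the equivariant Chern character of $[\cK]$ at $\sigma$ is $f^*\kappa$.

Let $O\subset\widehat W$ be a compact $\sigma$-invariant domain with smooth boundary, containing in its interior the set where $Y$ is not injective. Choose a virtual bundle $\mathcal F$ with Chern character $\alpha$ on a compact polyhedron containing $\mu(O)$. The product $\mathrm{spin}^c$ structure of $W\times W$ is $\sigma$-equivariant. It lifts to $O$ and extends to the double of $O$. On this closed manifold, consider the Dirac operator twisted by
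\[[\cK]\otimes\mu^*\mathcal F\otimes(\cE\boxtimes\cE)~,\]
extended by zero outside $O$. Its index is a virtual representation of $\{1,\sigma\}$. Let $I(1),I(\sigma)\in\Z$ be the values of its character.

The equivariant Chern character of $\cE\boxtimes\cE$ at $\sigma$ is $\ch(\Sym^2\cE)-\ch(\Lambda^2\cE)=\psi^2\ch(\cE)$. If $\pm x_1,\dots,\pm x_m$ are the Chern roots of $TW\otimes\C$, the contribution of the tangent and normal bundles to the fixed point formula \cite{AS} is, up to sign,
\[e^{c}\prod_{i=1}^m\frac{x_i/2}{\sinh(x_i/2)}\cdot\frac1{2\cosh(x_i/2)}=2^{-m}\,\psi^2\Td(W)~.\]
Since $2^{-m}\int_W\beta=\int_W\psi^{1/2}\beta$ for every even class $\beta$, we obtain
\begin{align*}
\pm I(\sigma)&=2^{-m}\int_Wf^*(\kappa\alpha)\,\psi^2\big(\ch(\cE)\Td(W)\big)\\
&=\int_Wf^*\big(\psi^{1/2}(\kappa\alpha)\big)\ch(\cE)\Td(W)~.
\end{align*}
The last integral is thus an integer, as required.

For $M=B\times\Sph^1$, repeat the construction with $\Gamma\times\Z$ acting on $S\times\R$. Let $t(x)$ be the real coordinate of $f(x)$. We replace $\cK(Y)$ by its tensor product with the complex
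\[\C\xrightarrow{\ t(x)-t(y)\ }\C~,\]
where $\sigma$ acts by $-1$ on the second term. The product is exact outside the set where $Y$ is not injective and $t(x)=t(y)$. This set is again compact in $\widehat W$, and we choose $O$ around it. The new factor has character $2$ at $\sigma$, so $\pm I(\sigma)$ is now twice the integral above. On the other hand, if we forget $\sigma$, we may deform $t(x)-t(y)$ to $t(x)-t(y)+i\varepsilon$, which makes the complex exact everywhere. So $I(1)=0$. Since $I(\sigma)\equiv I(1)\bmod2$, the integral is again an integer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Main}\,$(2)$]
Let $a\in\HH^d(B,\Z)$, $d\geq 1$, have non-zero image in $\HH^d(B,\Q)$, and put $k=\lceil d/2\rceil$. If $d$ is even, let $M=B$ and $a'=a$. If $d$ is odd, let $M=B\times\Sph^1$ and let $a'$ be the product of $a$ with a generator of $\HH^1(\Sph^1,\Z)$.

Since $M$ has finite dimension, $a'$ is pulled back from a finite subcomplex of $K(\Z,2k)$. On a finite complex the Chern character is rationally onto. So some non-zero multiple $\alpha\in\HH^{2k}(M,\Q)$ of $a'$ lies in $\cL(M)$. Applying Proposition~\ref{p:Operator} $l$ times, we get an element of $\cL(M)$ whose component of degree $2k$ is
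\[\left(\frac{2n}{2^k}\right)^l\alpha~.\]
Restrict to a compact subpolyhedron $P$ on which $\alpha\neq0$. The components of degree $2k$ of the elements of $\ch\mathrm K^0(P)$ form a finitely generated group, which contains these classes for all $l$. Hence $2n/2^k$ is an integer, and
\[d\leq2k\leq2v_2(2n)=2(p-q)+2v_2\binom pq~.\]
Finally, $v_2\binom pq\leq\log_2p$ by Kummer's theorem.
\end{proof}

\subsection{Relation to earlier works}

\begin{itemize}
\item The role of the normal bundle $N$ was brought out by Kassel, Morita and Tholozan \cite{KMT}. They prove that its sphere bundle is fiber-homotopically trivial when a reductive space $G/H$ has a compact quotient. For cocompact actions on such spaces, this is stronger than Theorem~\ref{t:General}. The argument of Section~\ref{s:Squares} is modelled on Thom's proof that normal Stiefel--Whitney classes vanish above the codimension \cite{Tm}. The parity condition defining $j(p,q)$ is that of the Hopf--Stiefel theorem on non-singular bilinear maps \cite{Ho}.

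\item For $p\leq q$ we have $j(p,q)=p$, and we recover the Calabi--Markus phenomenon (see \cite{Ko}). For $p=q+1$ odd our bound is $1$. In that case Benoist \cite{Be} proved more, namely that $\Gamma$ is virtually abelian.

\item Kannaka and Tojo \cite{KTo} showed that the Hurwitz--Radon number governs the proper actions of semisimple Lie groups on $\Hyp^{n,n-1}$. Theorem~\ref{t:Manifold} is a counterpart for discrete groups, which may be Zariski dense. Zariski dense groups of intermediate dimension acting properly are constructed by Kannaka and Kobayashi \cite{KK}.

\item For Anosov subgroups, the boundary map gives bounds on the cohomological dimension; see Canary--Tsouvkas \cite{CT} and Kassel--Tholozan \cite{KT}. Evans and Riestenberg \cite{ER} use spinors and K-theory to study transverse spheres in flag manifolds. Our groups are not assumed to be Anosov, or even finitely generated.

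\item The use of exterior powers to bound the number of independent sections of a bundle, and the description of $\psi^2$ through the exchange of two factors, are due to Atiyah \cite{At1,At2}. Pairs of distant points were used to obstruct group actions by Bestvina, Kapovich and Kleiner \cite{BKK}.
\end{itemize}

\section{The Euler class and integrality of the volume}\label{s:Volume}

Here $H=\SO_0(p,q)$, so that $G/L$ is the unit sphere bundle of $V^-$ over $S$, and its projection to $\Hyp^{p,q}$ is $(z,u)\mapsto u$. We use the following case of Tholozan's formula.

\begin{CiteThm}[{\cite[Theorem~2 and Sections~1--2]{Th}}]
Let $\omega$ be the $G$-invariant $p$-form on $S$ obtained by pulling back the volume form of $\Hyp^{p,q}$ to $G/L$ and integrating along the fibers of $G/L\to S$. If $\Gamma$ is torsion-free and acts properly and cocompactly on $\Hyp^{p,q}$, then $\HH_p(\Gamma,\Z)$ is infinite cyclic, and its generator $[\Gamma]$ satisfies $\Vol(\Gamma\bs\Hyp^{p,q})=\big|\int_{[\Gamma]}\omega\big|$.
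\end{CiteThm}

In this situation $\HH_p(\Gamma,\F)\neq0$, so $j(p,q)=0$ by Theorem~\ref{t:Main}\,$(1)$, and $p$ is even. The third point of Theorem~\ref{t:Main} then follows from the next proposition. It removes the unspecified denominator of \cite[Section~5]{Th}.

\begin{prop}
Let $\eu(V^+)\in\HH^p(\Gamma,\Z)$ be the Euler class of $V^+$. If $\Gamma\bs\Hyp^{p,q}$ is compact, then
\[\Vol(\Gamma\bs\Hyp^{p,q})=\big|\langle\eu(V^+),[\Gamma]\rangle\big|\,\Vol(\Sph^{p+q})~.\]
\end{prop}

\begin{proof}
Fix $z\in S$ and orthonormal bases of $V^\pm_z$. The matrix entries $\theta^a_i$ of an element of $\Hom(V^-_z,V^+_z)$ are linear forms on $T_zS$. For $u\in V^-_z$, put $\theta^a(u)=\sum_iu_i\theta^a_i$. At $(z,u)$, the differential of $G/L\to\Hyp^{p,q}$ sends the horizontal lift of $Y$ to $Yu\in V_z^+$, and it maps the vertical space isometrically onto $u^\perp\cap V^-_z$. Therefore
\[\omega_z=\pm\int_{\Sph^q}P(u)\,du~,\qquad P(u)=\theta^1(u)\wedge\dots\wedge\theta^p(u)~.\]

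Let $g$ be a standard Gaussian vector in $\R^{q+1}$, and let $J=\int_0^\infty t^{p+q}e^{-t^2/2}dt$. Since $P$ is homogeneous of degree $p$, polar coordinates give
\[J\int_{\Sph^q}P(u)\,du=(2\pi)^{\frac{q+1}2}\,\mathbb E[P(g)]~,\qquad J\Vol(\Sph^{p+q})=(2\pi)^{\frac{p+q+1}2}~.\]
By Wick's formula, $\mathbb E[P(g)]$ is the Pfaffian of the skew-symmetric matrix of $2$-forms
\[\Omega^{ab}=\mathbb E[\theta^a(g)\wedge\theta^b(g)]=\sum_i\theta^a_i\wedge\theta^b_i~.\]
By the Maurer--Cartan equation, $\Omega$ is up to sign the curvature of the invariant connection of $V^+$. Hence
\[\omega=\pm\Vol(\Sph^{p+q})\Pf\left(\frac{\Omega}{2\pi}\right)~,\]
and $\Pf(\Omega/2\pi)$ represents $\pm\eu(V^+)$ on $B$.
\end{proof}

As a statement for all signatures, integrality cannot be improved. The space $\Hyp^{2,1}$ is the group $\SU(1,1)$, and its quotient by a lift of a closed surface group of genus $g$ has volume $2\pi^2(g-1)=(g-1)\Vol(\Sph^3)$.

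\section{Remaining cases of the Dimension Problem}\label{s:Open}

We have not solved the Dimension Problem for all $\Hyp^{p,q}$. A full solution would decide Kobayashi's space form conjecture, according to which the value $p$ is attained only for $(p,q)=(2k,1)$, $(4k,3)$ and $(8,7)$. Our bounds are not always attained: for $\Hyp^{4,2}$ they allow dimension $4$, which is excluded by \cite{LR}.

In signature $(n,n-1)$, the natural statement is the following.

\begin{ques}
Does every torsion-free discrete group acting properly on $\Hyp^{n,n-1}$ have cohomological dimension at most $\rho(n)$?
\end{ques}

Theorem~\ref{t:Manifold} gives a positive answer for fundamental groups of closed aspherical manifolds. Corollary~\ref{c:Sharp} gives one for all groups when $16$ does not divide $n$, if dimension is measured by $\hd_2$. For all groups and all $n$, Theorem~\ref{t:Main}\,$(2)$ bounds the degree of a rationally non-zero integral class by $2v_2(n)+2$. This number equals $\rho(n)$ when $v_2(n)\equiv3\bmod4$, and it never exceeds $\rho(n)+2$.

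\end{document}
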